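\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\kv}{{\mathcal V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Maps and isogenies of curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $C$ be a very general curve in a base point free, ample linear system of genus at least five on an arbitrary K3 surface $S$. We show that every morphism from $C$ to a given smooth projective surface extends to a rational map on $S$. We also show that every isogeny from its Jacobian to the Jacobian of a curve in a second such system comes from an isomorphism of K3 surfaces. Both results strengthen the maximal variation of these curves. They follow from the uniqueness, after any generically finite base change, of the two-form on the universal curve. In genus three and four we treat hyperelliptic systems and generic surfaces.
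\end{abstract}

\maketitle

\section{Introduction}
A base point free, ample linear system of genus $g$ on a K3 surface depends on $g$ parameters, and all of them are moduli. Dutta and Huybrechts \cite[Thm.\ 1.1]{DH} proved this for the systems $|mH|$, $m\geq2$, assuming for $m=2$ that few members of $|H|$ are non-reduced. Bakker \cite{Bakker} obtained the general case from his proof of Matsushita's conjecture. So the generic member is isomorphic to only finitely many others. One would like to know which ones. More generally, one would like to know all the ways in which this curve, or just its Jacobian, can occur on a given surface.

\subsection{}
Our answer is that the K3 surface accounts for all of them.

\begin{thm}\label{thm:main}
Let $H$ be a base point free, ample line bundle of genus $g\geq5$ on a K3 surface $S$.
\begin{enumerate}
\item[(i)] Fix a smooth projective surface $X$. For very general $C\in|H|$, every morphism $C\to X$ is the restriction of a rational map $S\dashrightarrow X$.
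\item[(ii)] Fix a base point free, ample line bundle $H'$ of genus $g$ on a K3 surface $S'$. For very general $C\in|H|$ and any smooth $C'\in|H'|$, every non-zero homomorphism $J(C)\to J(C')$ equals $n\cdot h_\ast$, where $n\in\ZZ$ and $h\colon S\to S'$ is an isomorphism with $h(C)=C'$.
\end{enumerate}
The same holds for $g=3,4$ if $|H|$ is hyperelliptic, or if $(S,H)$ lies in a certain dense Zariski open subset of the moduli space.
\end{thm}

No assumption is made on the Picard group, the Clifford index or the non-reduced members. In (i), the image of $C$ may be singular and of any degree. Every system $|mH|$ with $m\geq2$ has genus at least five, so the theorem covers all linear systems of \cite[Thm.\ 1.1]{DH}. Taking $S'=S$ in (ii), we obtain the following.

\begin{cor}
Under the same assumptions, $|H|/\Aut(S,H)\dashrightarrow M_g$ is birational onto its image. Moreover, a very general $C\in|H|$ is determined up to $\Aut(S,H)$ by the isogeny class of $J(C)$.
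\end{cor}

We do not settle the case $g=2$, nor the case of special very ample systems of genus three and four, see Remark \ref{rem:open}.

\subsection{}
Beyond generic finiteness, for which see also \cite{BrP}, the known results concern isomorphisms of curves. The moduli map is quasi-finite on the locus of smooth curves if $g\geq11$ and the Clifford index is at least three \cite{CDS}, or if $H$ generates the Picard group \cite{CG}. For Picard number one and large genus it is injective, by work of Feyzbakhsh \cite{Fey} and Cheng--Li--Wu \cite{CLW} on Mukai's programme. Faro and Gounelas \cite{FG} study its ramification and list the cases that remain open. These results apply to every smooth member, whereas ours apply to a very general one.

Statement (ii) is modelled on theorems of Bardelli--Pirola \cite{BaP} and Marcucci--Naranjo--Pirola \cite{MNP}. They treat the very general point of $M_g$ and of its subvarieties of small codimension. Here the family has only dimension $g$.

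\subsection{}
The symplectic form of $S$ induces a two-form on the universal curve over $|H|$. A map to $X$, or an isogeny, produces a second form on a cover of $|H|$. We prove that the two are proportional (Theorem \ref{thm:key}).

Their ratio is an endomorphism of $H^0(C,\omega_C)$ in the centre, in the sense of Harrison \cite{Har}, of the Donagi--Markman cubic \cite{DM}. If the ratio is not a scalar, its eigenspaces are one-dimensional. This step uses a Hodge theoretic argument in the spirit of \cite{VGV,Bakker} and the Ax--Schanuel theorem \cite{MPT}, applied much as for Betti maps in \cite{ACZ}. The cubic is then supported on $g$ points of $\PP^{g-1}$. We play this against Hein's restriction theorem \cite[Thm.\ 2.1]{DH} and the observation of Beauville and M\'erindol \cite{BM} on the Wahl map. Bakker's theorem is used as an input.

\subsection{Outline of content}
Section \ref{sec:cubic} introduces the cubic form and Section \ref{sec:centre} studies its centre. The uniqueness of the two-form is proved in Section \ref{sec:forms}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof}.

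\subsection{Conventions}
We work over $\CC$. The line bundle $H$ is always base point free and ample, of genus $g=\dim|H|\geq3$. A property holds for the \emph{generic} curve if it holds on a dense Zariski open subset of $|H|$. In Theorem \ref{thm:main}, choose a countable algebraically closed field $k\subset\CC$ over which $(S,H)$ and $X$, or $(S',H')$, are defined. Then $C$ is \emph{very general} if it lies in no proper subvariety of $|H|$ defined over $k$.

\section{A cubic form}\label{sec:cubic}

\subsection{}\label{sec:SD}
By Saint-Donat \cite{SD}, either $H$ is very ample or $|H|$ is hyperelliptic. In the second case $|H|$ defines a finite double cover $\pi\colon S\to Y$ of a normal rational surface $Y\subset\PP^g$ of degree $g-1$. The covering involution is not symplectic, so $Y$ and the branch curve $\Gamma\in|-2K_Y|$ are smooth. Hence $Y$ is the Veronese surface or a scroll ${\mathbb F}_n$, with minimal section $\Gamma_0$. If $n\leq2$, then $\Gamma$ is connected of genus nine. If $n\geq3$, then $(\Gamma.\Gamma_0)=4-2n<0$ forces $\Gamma_0\subset\Gamma$ and $n=4$, and $\Gamma-\Gamma_0$ is connected of genus ten.

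Let $\Delta\subset|H|$ be the union of the divisorial components of the discriminant.

\begin{lem}\label{lem:Delta}
The generic point of each component of $\Delta$ is a nodal curve whose generalized Jacobian has a non-trivial toric part. Any linear isomorphism $|H|\to|H'|$ mapping $\Delta$ onto $\Delta'$ is induced by an isomorphism $(S,H)\cong(S',H')$.
\end{lem}

\begin{proof}
If $H$ is very ample, $\Delta$ is the dual variety of $S$, and its generic member has one node. Otherwise the components of $\Delta$ are the dual varieties of $Y$ and of those components of $\Gamma$ that are not lines. These are distinct by biduality. So a generic point of one of them is either a one-nodal hyperplane section of $Y$ transverse to $\Gamma$, or a smooth hyperplane section with one simple tangency to $\Gamma$. Its preimage in $S$ is nodal. No node is separating, as the members of $|H|$ are $2$-connected \cite{SD}.

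By biduality, $\Delta$ determines $S\subset\PP^g$ in the first case. In the second case, in which $\Delta$ is reducible, it determines $Y$ and $\Gamma$, because a line in $\Gamma$ can only be $\Gamma_0\subset{\mathbb F}_4$. These determine the double cover.
\end{proof}

\subsection{}
Let $B$ be an irreducible variety, \'etale over the locus $|H|_{\rm sm}$ of smooth curves. Denote by $p\colon\kc\to B$ and $q\colon\kc\to S$ the projections of the universal curve. Let $\kh=R^1p_\ast\CC\otimes\ko_B$, with Gauss--Manin connection $\nabla$ and Hodge bundle $\ke=p_\ast\omega_{\kc/B}\subset\kh$.

A two-form $\alpha$ on $\kc$ defines by contraction a section $\bar\alpha$ of $\Omega_B\otimes\ke$. Its periods are the fibre integrals of $\alpha$. Hence $\nabla\bar\alpha=0$ in $\Omega^2_B\otimes\kh$ if $\alpha$ is closed.

Fix a symplectic form $\sigma_S$ on $S$ and let $\sigma=\overline{q^\ast\sigma_S}$. Then $\sigma\colon\kt_B\to\ke$ is the isomorphism given by adjunction, $H^0(C,N_{C/S})\cong H^0(C,\omega_C)$. It is the pull-back of an isomorphism $\kt_{|H|}\cong p_\ast\omega_{\kc/|H|}$ defined on all of $|H|$.

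For a smooth curve $C\in|H|$ put $E=H^0(C,\omega_C)$. The normal bundle sequence
\begin{equation}\label{eqn:normal}
0\to\kt_C\to\kt_S|_C\to\omega_C\to0
\end{equation}
has a class $e\in H^1(C,\omega_C^{-2})=H^0(C,\omega_C^3)^\ast$. We write $e(\omega_1,\omega_2,\omega_3)=e(\omega_1\omega_2\omega_3)$ for the resulting cubic form on $E$. The Kodaira--Spencer class of $u\in\kt_B$ is $\sigma(u)\cdot e$. So, with the intersection form suitably normalized,
\begin{equation}\label{eqn:KS}
\langle\nabla_u\omega_1,\omega_2\rangle=e(\sigma(u),\omega_1,\omega_2)
\end{equation}
for local sections $\omega_1,\omega_2$ of $\ke$.

We use two known facts.
\begin{enumerate}
\item[(a)] The map $|H|\dashrightarrow M_g$ is generically finite \cite{Bakker,DH}. By the Torelli theorem and (\ref{eqn:KS}), the form $e$ is then \emph{non-degenerate} for generic $C$, i.e.\ $e(\omega,\cdot,\cdot)=0$ implies $\omega=0$.
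\item[(b)] If $H$ is very ample, then $\kt_S|_C$ is semistable for generic $C$. This is Hein's theorem \cite[Thm.\ 2.1]{DH}, applied to $\kt_S$. Recall that $\kt_S$ is $\mu$-stable for every polarization \cite[Sec.\ 9.4]{Huy}.
\end{enumerate}

\begin{lem}[Beauville--M\'erindol]\label{lem:Wahl}
The class $e$ vanishes on the image of the Wahl map $\bigwedge^2E\to H^0(C,\omega_C^3)$, $\omega\wedge\omega'\mapsto\omega\,d\omega'-\omega'd\omega$.
\end{lem}

\begin{proof}
Lift $\omega,\omega'$ to $s,s'\in H^0(S,H)$. Then $s\,ds'-s'ds$ is a lift of $\omega\,d\omega'-\omega'd\omega$ to $H^0(C,\Omega_S|_C\otimes\omega_C^2)$. The obstruction to such a lift is the value of $e$.
\end{proof}

\section{The centre of the cubic form}\label{sec:centre}
The \emph{centre} of $e$ is the space of all $A\in\End(E)$ with
$$e(A\omega_1,\omega_2,\omega_3)=e(\omega_1,A\omega_2,\omega_3)\quad\text{for all }\omega_i\in E.$$
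We call it \emph{trivial} if it consists of the scalars. If $e$ is non-degenerate, the centre is a commutative algebra, since
$$e(AA'\omega_1,\omega_2,\omega_3)=e(\omega_1,A'\omega_2,A\omega_3)=e(A'A\omega_1,\omega_2,\omega_3).$$
An endomorphism $A$ is \emph{cyclic} if all its eigenspaces are one-dimensional. If the centre of a non-degenerate form contains a cyclic $A$, then it equals $\CC[A]$.

\subsection{}
For hyperelliptic systems we argue on the quotient $Y$, with the Grauert--M\"ulich method that also underlies (b).

\begin{prop}\label{prop:hyp}
If $|H|$ is hyperelliptic, then the centre is trivial for generic $C$.
\end{prop}

\begin{proof}
Let $\kv=\kt_Y(-\log\Gamma)$, and write $C=\pi^{-1}(\ell)$ with $\ell\cong\PP^1$ a generic hyperplane section of $Y$. The invariant part of the direct image of (\ref{eqn:normal}) is
\begin{equation}\label{eqn:log}
0\to\ko(-2g)\to\kv|_\ell\to\ko(g-1)\to0.
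\end{equation}
We claim that $H^0(\kv|_\ell(1))=0$.

Otherwise $\kv|_\ell\cong\ko(a)\oplus\ko(a')$ with $a\geq-1$ and $a'-a\leq1-g\leq-2$. The relative tangent bundle of the universal hyperplane section over $Y$ restricts to $\ko(-1)^{\oplus g-1}$ on $\ell$, which has no non-zero map to $\ko(a'-a)$. So the destabilizing subbundles descend to $Y$, see \cite[Thm.\ 3.1.2]{HL} and its proof. We get $\ko(-D)\subset\kv$ with $(D.\ell)\leq1$.

Since $\pi^\ast\kv\subset\kt_S$, the stability of $\kt_S$ shows that $D$ has positive degree for every polarization of $Y$. This excludes the Veronese surface, and on ${\mathbb F}_n$ it shows that $D$ is the class of a fibre or of $\Gamma_0$. Let $\Gamma_1\subset\Gamma$ be the component of genus nine or ten. As $(D.\Gamma_1)\leq4$, the induced map $\ko(-D)|_{\Gamma_1}\to\kt_{\Gamma_1}$ is zero. Hence $\ko(\Gamma_1-D)\subset\kt_Y$. Now $(\Gamma.\ell)=2g+2$ and $(\Gamma_0.\ell)\leq g-1$, so this line bundle has degree at least $g+2$ on $\ell$. But $\kt_Y|_\ell$ is an extension of $\ko(g-1)$ by $\ko(2)$. This proves the claim.

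Identify $E$ with the polynomials in $t$ of degree at most $g-1$. The cubic form is obtained by applying the class $\bar e\in H^0(\ko(3g-3))^\ast$ of (\ref{eqn:log}) to the product of three polynomials. By the claim, a polynomial $\psi$ of degree at most $g$ is zero if $\bar e(\psi\cdot H^0(\ko(2g-3)))=0$.

Let $A$ be in the centre, let $w,w'$ have degree at most $g-2$, and put $\psi=A(tw)-tA(w)$. For all $\omega\in E$,
$$\bar e(\psi w'\omega)=e(tw,w',A\omega)-e(w,tw',A\omega)=0.$$
Thus $\psi=0$, and so $A(t^j)=t^jA(1)$ for $j\leq g-1$. Taking $j=g-1$ shows that $A(1)$ is a constant.
\end{proof}

\subsection{}
For very ample systems the following weaker statement will suffice.

\begin{prop}\label{prop:cyclic}
If $H$ is very ample and $g\geq5$, then for generic $C$ the centre contains no cyclic endomorphism.
\end{prop}

\begin{proof}
Suppose that for generic $C$ the centre is $R=\CC[A]$ with $A$ cyclic.

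\smallskip
(i) \emph{The support of $e$.} The $R$-module $E$ is free of rank one. It defines an embedding $Z={\rm Spec}(R)\subset\PP^{g-1}$ into the canonical space of $C$, with $E=H^0(\ko_Z(1))$. The scheme $Z$ has length $g$ and depends only on $e$. The form $e$ factors through a functional $\epsilon$ on $E\otimes_RE\otimes_RE=H^0(\ko_Z(3))$. Non-degeneracy means that a section $G$ of a line bundle $M$ on $Z$ satisfies
\begin{equation}\label{eqn:perfect}
\epsilon\bigl(G\cdot H^0(Z,M^\ast(3))\bigr)=0\ \Longrightarrow\ G=0.
\end{equation}
In particular, every quadric containing $C$ contains $Z$.

On the other hand, $Z\not\subset C$. Otherwise, by Noether's theorem, $e$ would vanish on $H^0(C,\omega_C^3(-Z))$. Then $\omega_C(-Z)$ would lift to $\kt_S|_C$. It has degree $g-2>0$, which contradicts (b).

So $C$ is not cut out by quadrics, and neither is $S$. As $H$ is ample, \cite[Thm.\ 7.2]{SD} provides an elliptic fibration $\rho\colon S\to\PP^1$ whose fibres have degree three.

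\smallskip
(ii) \emph{Scrolls.} Write $\rho_\ast H=\bigoplus\ko(d_i)$, with $d_1\leq d_2\leq d_3$ and $\sum d_i=g-2$. On $P=\PP(\rho_\ast H)$, let $\ko(j,m)$ be the $j$-th power of the tautological bundle twisted by the pull-back of $\ko_{\PP^1}(m)$. Then $S\subset P$ is the zero set of a section $F$ of $\ko(3,4-g)$. If $d_1\leq0$, the section of $P\to\PP^1$ given by $\ko(d_1)$ would have negative intersection with $S$. It would then be a curve on $S$ of degree $d_1$, which is absurd. So all $d_i\geq1$.

The curve $C$ lies on the hyperplane section $\Sigma=\PP(\ko(a_1)\oplus\ko(a_2))$ of $P$, where $1\leq a_1\leq a_2$ and $a_1+a_2=g-2$. The ideal of $\Sigma$ is generated by quadrics, so $Z\subset\Sigma$. If $a_1=1$, then the components of the equation of $C$ in the summands $\ko(1)$ of $\rho_\ast H$ are linearly dependent. For generic $C$ this requires three such summands. Hence $a_1\geq2$, unless $g=5$ and $P=\PP^1\times\PP^2$. In all cases $a_2\geq2$.

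Let $x\in H^0(\Sigma,\ko(1,-a_1))$ and $y\in H^0(\Sigma,\ko(1,-a_2))$ be fibre coordinates, so that $F|_\Sigma$ is a cubic in $x,y$. We claim that $e$ vanishes on
\begin{equation}\label{eqn:partials}
F_x\cdot H^0(\Sigma,\ko(1,a_2-2))\quad\text{and}\quad F_y\cdot H^0(\Sigma,\ko(1,a_1-2)).
\end{equation}
In affine coordinates $t$ and $u=x/y$, write $C=\{f(t,u)=0\}$. Then $E$ is spanned by $t^iu$, $i\leq a_1$, and $t^j$, $j\leq a_2$, each multiplied by $dt/f_u$. The Wahl map becomes
$$G\wedge G'\mapsto(GG'_t-G'G_t)f_u-(GG'_u-G'G_u)f_t.$$
The pairs $t^j\wedge t^{j'}$ give $t^mf_u$ for $m\leq2a_2-2$. The pairs $t^iu\wedge t^{i'}u$ give $t^mu^2f_u$ for $m\leq2a_1-2$. The differences $t^j\wedge t^{i+1}u-t^{j+1}\wedge t^iu$ give $t^muf_u$ for $m\leq a_1+a_2-2$. On $C$ we have $F_x=f_u$ and $F_y=-uf_u$, so the claim follows from Lemma \ref{lem:Wahl}.

For $m\geq0$ the space $H^0(\Sigma,\ko(1,m))$ surjects onto $H^0(\ko_Z(1,m))$, since this holds for $m=0$. So (\ref{eqn:perfect}) and (\ref{eqn:partials}) give $F_x|_Z=0$. If $a_1\geq2$, they also give $F_y|_Z=0$, and then $Z\subset C$ by Euler's formula. This contradicts (i).

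We are left with $g=5$ and $S\subset P=\PP^1\times\PP^2$ of bidegree $(2,3)$. Here we have to let $C$ move.

\smallskip
(iii) \emph{The scheme $Z$ has a reduced point.} Suppose that $R=\prod\CC[\xi]/(\xi^{m_i})$ with all $m_i\geq2$. The ideals $N=\prod(\xi^{\lfloor m_i/2\rfloor})$ and $N'=\prod(\xi^{\lceil m_i/2\rceil})$ satisfy
$$N'\subset N,\qquad NN'=0,\qquad N^3=0,\qquad\dim N+\dim N'=g.$$
They are canonical. Via $\sigma$, the subspaces $N'E\subset NE$ therefore define subbundles $\kn'\subset\kn\subset\kt_{|H|}$ outside a subset of codimension two.

View $e$ as a section of $S^3\Omega_{|H|}$ over $|H|_{\rm sm}$. By (\ref{eqn:KS}) and Lemma \ref{lem:Delta}, it has a logarithmic pole along $\Delta$ in its first argument. Being symmetric, its polar part is a multiple of $\nu^3$, where $\nu$ is the conormal vector of $\Delta$. As $e$ vanishes on $S^3\kn$, either this multiple is zero or $\nu|_\kn=0$. In both cases $e(\kn,\cdot,\cdot)$ is regular along $\Delta$.

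The bilinear form $e(u,\cdot,\cdot)$ vanishes on $\kn'\times\kn$. So its determinant only involves entries with one argument in $\kn$. Hence $u\mapsto\det e(u,\cdot,\cdot)$ is a regular section of $S^g\Omega_{|H|}\otimes\omega_{|H|}^2$. By (\ref{eqn:perfect}) it is non-zero when $\sigma(u)$ generates $E$ over $R$. But this bundle on $|H|\cong\PP^g$ has no non-zero sections.

\smallskip
(iv) \emph{An integrable distribution.} Over a small analytic open subset of $|H|$, let $z(b)$ be a reduced point of $Z$ depending holomorphically on the hyperplane $b\subset\PP^5$. It splits $\ke=\ko\cdot\omega\oplus\ke_z$, where $\ke_z$ consists of the forms vanishing at $z$. We have $e(\omega,\ke_z,\cdot)=0$ and $e(\omega,\omega,\omega)\neq0$.

Let $u,v$ be vector fields in $\sigma^{-1}(\ke_z)$. By (\ref{eqn:KS}), $\nabla_u\omega$ and $\nabla_v\omega$ lie in $\ke$. Since $\nabla$ is flat,
$$e(\sigma[u,v],\omega,\omega)=e(\sigma(u),\nabla_v\omega,\omega)-e(\sigma(v),\nabla_u\omega,\omega)=0.$$
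So $\sigma^{-1}(\ke_z)$ is integrable.

Along a leaf we have $b(z)=0$ and $(db)(z)=0$, hence $b(dz)=0$. Near a general point, $z$ maps the leaf onto a submanifold of $P$, of dimension $r$ say, and $b$ contains its projective tangent space $\Lambda$ at $z(b)$. The fibres of $z$ on the leaf have dimension $4-r$, and so does the space of hyperplanes containing $\Lambda$. Therefore \emph{all hyperplanes near $b$ that contain $\Lambda$ have the same point $z$}.

\smallskip
(v) \emph{Conclusion.} Write $z=((0:1),v)$ and $b=t_0l_0+t_1l_1$, where $l_0,l_1$ are linear forms on $\PP^2$ and $l_1(v)=0$. Let $o=\{l_0=l_1=0\}\in\PP^2$. The curve $\{y=0\}\subset\Sigma$ is $\PP^1\times\{o\}$, so the equation $F_x(z)=0$ reads $\partial_oF(z)=0$.

Suppose first that $o=v$ identically. Then $3F(z)=\partial_vF(z)=0$, so $z$ moves in $S$ and $\Lambda$ is tangent to $S$. By (iv), all hyperplanes near $b$ through $\Lambda$ contain $\PP^1\times\{v\}$. Hence this line lies in $\Lambda$ and is tangent to $S$. This is impossible, because $o$ is a general point of $\PP^2$ and $S\to\PP^2$ is generically \'etale.

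So $o\neq v$. For linear forms $l$ with $l(v)=0$, the hyperplane $t_0l$ is tangent to $P$ at $z$, and thus $b+t_0l$ contains $\Lambda$. As $l$ varies, the point $o$ moves along the line $\{l_1=0\}$, while $z$ stays fixed by (iv). Hence $\partial_wF(z)=0$ for all $w$ on this line. This says that $z$ is a ramification point of $\rho|_C$.

The fibres of $\rho$ have degree three, so they are reduced by Kodaira's classification. The pairs $(b,z)$ with $b$ tangent to a fibre of $\rho$ at a smooth point $z$ form a projective bundle over an open subset of $S$. This variety is irreducible, and its generic fibre over $|H|$ consists of the $2g+4=14$ ramification points of $\rho|_C$. So all of them belong to $Z$, which has length five. This is the final contradiction.
\end{proof}

\subsection{}
In genus three and four we compute examples.

\begin{prop}\label{prop:low}
For a generic polarized K3 surface of genus three or four and generic $C\in|H|$, the centre is trivial.
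\end{prop}

\begin{proof}
Triviality of the centre is an open condition on $(S,C)$, so one example in each genus suffices.

We first show that a cubic form $\lambda\cdot Q$ has trivial centre if $\lambda$ is linear and the quadratic form $Q$ is non-degenerate on $K=\ker\lambda$, with $\dim K\geq2$. Let $A$ be in the centre. For isotropic $u\in K$ we have $e(u,u,\cdot)=0$, hence $e(Au,u,\cdot)=0$. This gives $Au\in K$ and $Q(Au,u)=0$. So $A$ preserves $K$. Its restriction is self-adjoint for $Q$, and $Q(Au,u)$ is a multiple of $Q(u,u)$, so $A|_K$ is a scalar. After subtracting this scalar, $e(A\omega,K,\cdot)=0$ for all $\omega$, which forces $A=0$.

For $g=3$, take $S=\{x^4+y^4+z^4+t\,xyz+t^2(\cdots)=0\}$, with general last term, and $C=\{t=0\}$. In the Jacobian ring $\CC[x,y,z]/(x^3,y^3,z^3)$ of $C$, the Kodaira--Spencer class of $\omega$ is $xyz\cdot\omega$. So $e$ extracts the coefficient of $xyz$, and the cubic form is the product of the three coordinates.

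For $g=4$, let $\Sigma=\PP^1\times\PP^1=\{Q_0=0\}\subset\PP^3$ and $C=\{F_0=0\}\subset\Sigma$, where $F_0=1+x^3+y^3-x^3y^3$ in affine coordinates. For $G\in H^0(\Sigma,\ko(2,2))$ take
$$S=\{Q_0+t^2=0,\ F_0+tG+t^2(\cdots)=0\}\subset\PP^4,$$
again with general last term. Then $e$ is the image of $G$ under the boundary map
$$H^0(N_{C/\Sigma}\otimes\omega_C^{-1})\to H^1(\omega_C^{-2}).$$
This map is injective, because $\kt_\Sigma|_C\otimes\omega_C^{-1}=\ko_C(1,-1)\oplus\ko_C(-1,1)$ has no sections.

The group $\mu_3^2$ acts on $C$, and $dx/(F_0)_y$ has weight $(1,1)$. So for $G=x^ay^b$, the functional $e$ can only be non-zero on monomials $x^iy^j$ with $i+a+2\equiv j+b+2\equiv0\pmod3$. For $G=1+x^2y^2$ it is therefore a combination of the coefficients of $xy$ and $x^2y^2$, with non-zero weights $\alpha,\beta$. On $\omega=c_0+c_1x+c_2y+c_3xy$ this gives the cubic form $3(\alpha c_0+\beta c_3)(c_0c_3+2c_1c_2)$, which is of the required type.
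\end{proof}

\section{Closed forms on the universal curve}\label{sec:forms}
From now on $(S,H)$ is as in Theorem \ref{thm:main}. For $g=3,4$ the open subset in that theorem is the one provided by Proposition \ref{prop:low}.

\subsection{}
The following is the key result. It implies that, modulo forms coming from $B$, the only closed algebraic two-forms on $\kc$ are the multiples of $q^\ast\sigma_S$.

\begin{thm}\label{thm:key}
Let $B$ be irreducible and \'etale over $|H|_{\rm sm}$. Then every algebraic section $\sigma'$ of $\Omega_B\otimes\ke$ with $\nabla\sigma'=0$ is a constant multiple of $\sigma$.
\end{thm}

We need the Ax--Schanuel theorem of Mok--Pila--Tsimerman \cite[Thm.\ 1.1]{MPT} for the Siegel space $\mathfrak H_g$. Let $W\subset\mathfrak H_g\times A_g$ be an algebraic subvariety, and let $U$ be a component of its intersection with the graph of $\mathfrak H_g\to A_g$. If $\dim W<\dim U+\dim A_g$, then the image of $U$ in $A_g$ lies in a proper weakly special subvariety. Since ${\rm PSp}_{2g}$ is simple, a proper weakly special subvariety of positive dimension contains no point with Mumford--Tate group ${\rm GSp}_{2g}$.

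\begin{proof}
We may replace $B$ by open subsets and \'etale covers. Write $\sigma'=A\circ\sigma$ with $A\in\End(\ke)$. Reducing $\nabla\sigma'=0$ modulo $\ke$ and using (\ref{eqn:KS}), we see that $A$ lies in the centre of $e$ at every point. If $A$ is a scalar function $\lambda$, then $d\lambda\wedge\sigma=0$. As $\sigma$ has rank $g\geq2$, the function $\lambda$ is then constant.

Assume that $A$ is not a scalar. By Propositions \ref{prop:hyp}, \ref{prop:cyclic} and \ref{prop:low}, $H$ is very ample and $A$ is not cyclic. So we may assume that $A$ has an eigenvalue $\lambda\in\ko(B)$ with an eigenspace of dimension at least two. We may also assume that $\mathcal D=\ker d\lambda$ is a subbundle of $\kt_B$, that the period map is an immersion, and that
$$\tau=(\sigma'-\lambda\sigma)|_{\mathcal D}\colon\mathcal D\to\ke$$
has constant rank. Since $\mathcal D$ has corank at most one, $\tau$ is not injective.

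\smallskip
(i) \emph{The case $\tau=0$.} As $A$ is not a scalar, $\lambda$ is not constant, and $\sigma'-\lambda\sigma=d\lambda\otimes\xi$ for a section $\xi$ of $\ke$. Applying $\nabla$ gives $d\lambda\wedge(\sigma-\nabla\xi)=0$. Thus $\sigma=\nabla\xi$ on any smooth affine curve $T$ in a level set of $\lambda$, and the class of $\sigma$ in $H^1(T,R^1p_\ast\CC)$ is zero.

By the Leray spectral sequence, this class is the class of $q^\ast\sigma_S$ in $H^2(\kc_T,\CC)$. But $\kc_T\to S$ is dominant, so $q^\ast\sigma_S$ is a non-zero form, and it extends holomorphically to a smooth compactification of $\kc_T$. Its class is then non-zero by \cite[3.2.14]{Del1}, a contradiction.

\smallskip
(ii) \emph{The case $\tau\neq0$.} As $b_1(S)=0$, the vanishing cycles of a Lefschetz pencil in $|H|$ span $H^1(C)$. The monodromy is therefore Zariski dense in ${\rm Sp}_{2g}$ by \cite[Thm.\ 5.10]{Del2}. So we can choose $b\in B$ such that $J(C_b)$ has Mumford--Tate group ${\rm GSp}_{2g}$.

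Put $c=\lambda(b)$, and trivialize $\kh$ near $b$ by flat sections. On the level set $\{\lambda=c\}$, the form $\tau$ is the restriction of the closed form $\sigma'-c\sigma$. Hence $\tau=d\phi$ for a holomorphic map $\phi$ of constant rank from a neighbourhood of $b$ in this level set to $H^1(C_b,\CC)$.

The fibre $\Lambda$ of $\phi$ through $b$ has positive dimension. Along $\Lambda$ the image of $d\phi$ is constant, being the tangent space of the image of $\phi$ at $\phi(b)$. This image is non-zero and lies in $\ke$. So there is a fixed vector $w\neq0$ that belongs to $H^{1,0}(C_{b'})$ for all $b'\in\Lambda$.

The condition $w\in H^{1,0}$ defines an algebraic subset $\mathfrak H_w\subset\mathfrak H_g$ of codimension $g$. Let $V\subset A_g$ be the closure of the image of $B$. Then $W=\mathfrak H_w\times V$ has dimension $\dim A_g$, and it meets the graph in a set containing the image of $\Lambda$. By Ax--Schanuel, $J(C_b)$ lies in a proper weakly special subvariety of positive dimension. This contradicts the choice of $b$.
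\end{proof}

\subsection{}
We record a first consequence, which includes the hyperelliptic case.

\begin{cor}\label{cor:End}
For very general $C\in|H|$ one has $\End(J(C))=\ZZ$.
\end{cor}

\begin{proof}
An endomorphism $\varphi$ spreads out over some $B$ as above. By Theorem \ref{thm:key}, $\varphi^\ast\sigma=c\sigma$, so the flat endomorphism $\varphi^\ast-c$ of $\kh$ vanishes on $\ke$. As $e$ is non-degenerate, $\ke$ and its derivatives span $\kh$. Hence $\varphi^\ast=c$, and $c$ is an integer.
\end{proof}

\section{Maps to surfaces and isogenies}\label{sec:proof}

\subsection{}
We prove Theorem \ref{thm:main}, (i). Let $f\colon C\to X$ be a morphism with $C$ very general.

Every rational function on $C$ lifts to $S$. This settles the case that $f(C)$ is a point or a rational curve. Otherwise $f$ is birational onto its image, because $J(C)$ is simple by Corollary \ref{cor:End}. Birational maps of surfaces contract only rational curves, so we may change $X$ birationally over $k$. If $X$ is rational, we lift two coordinate functions and are done. If $X$ were ruled over a curve of positive genus, then $C$ would map isomorphically onto that curve. This is impossible, since by (a) the curve $C$ is not defined over $k$. So we may assume that $K_X$ is nef and that there is a non-zero $\eta\in H^0(X,\omega_X^m)$ for some $m>0$, defined over $k$.

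The pair $(C,f)$ is the generic point $b$ of a smooth $k$-variety $B$ dominating $|H|$, which carries a morphism $q'\colon\kc\to X$. We first bound $\dim B$ by the standard normal bundle argument. By (a), the curve $f(C)$ determines $(C,f)$ up to finitely many choices. So $T_bB$ injects into $H^0(C,N)$, where $N$ is the normal sheaf of $f$ modulo torsion:
$$N\cong\omega_C\otimes f^\ast\omega_X^{-1}(-{\rm Ram}(f)).$$
Thus $h^0(N)\geq\dim B\geq g$ and $\deg N\leq2g-2$, which forces $N\cong\omega_C$. It follows that $\dim B=g$, that $f$ is an immersion, and that $f^\ast\omega_X$ is trivial. Shrinking $B$, we may assume it is \'etale over $|H|_{\rm sm}$.

The section $f^\ast\eta$ is non-zero, since $f(C)$ is not defined over $k$, and so it vanishes nowhere. After an \'etale base change, $q'^\ast\eta$ is therefore the $m$-th power of a nowhere vanishing section of $q'^\ast\omega_X$. The image $\alpha$ of this section in $\Omega^2_\kc$ is locally pulled back from $X$, so it is closed. By Theorem \ref{thm:key}, $\bar\alpha=c\sigma$.

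Let $\kt_q=\ker(dq)$. Its restriction to $C$ is the kernel $M_C$ of the evaluation map $E\otimes\ko_C\to\omega_C$. For $w\in\kt_q$ and $\partial\in\kt_C$ we have
$$\alpha(w,\partial)=c\,q^\ast\sigma_S(w,\partial)=0.$$
So $dq'$ maps $M_C$ into $\kt_C\subset f^\ast\kt_X$. The bundle $M_C$ is semistable of slope $-2$, see \cite{PR} and \cite[Sec.\ 2.1]{DH}, while $\deg\kt_C=2-2g<-2$. Hence $dq'$ vanishes on $\kt_q$, and the image of $(q,q')\colon\kc\to S\times X$ is a surface.

Let $r\colon\tilde S\to S$ be the projection from a resolution of the closure of this surface. By Bertini's theorem, $r^{-1}(C)$ is integral. It contains the strict transform of the graph of $f$, which has degree one over $C$. So $r$ is birational, and $q'=h\circ q$ for a rational map $h\colon S\dashrightarrow X$. In particular, $f=h|_C$.\qed

\subsection{}
We prove Theorem \ref{thm:main}, (ii). Let $\varphi\colon J(C)\to J(C')$ be non-zero. By Corollary \ref{cor:End}, it is an isogeny and respects the polarizations up to a factor. The moduli point of $C$ has transcendence degree $g$ over $k$ by (a), and it is algebraic over the field of definition of the point $C'\in|H'|$. Hence $C'$ is very general as well, and $(C,C',\varphi)$ is the generic point of a $k$-variety $B$ which is \'etale over both $|H|_{\rm sm}$ and $|H'|_{\rm sm}$. Let $\sigma'$ be the form on $B$ defined by $S'$. Theorem \ref{thm:key} gives
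$$\varphi^\ast\sigma'=c\sigma,\qquad c\neq0.$$

Choose a smooth projective compactification $\bar B$ with morphisms $\beta\colon\bar B\to|H|$ and $\beta'\colon\bar B\to|H'|$. Let $L,L'$ be the pull-backs of $\ko(1)$. For a curve $T\subset\bar B$ meeting $B$, the map $\kc_T\to S$ has degree $(L.T)$. So, for the Hodge metric and up to a universal constant,
$$\int_{T\cap B}\|\sigma\|^2=\int_{\kc_{T\cap B}}q^\ast(\sigma_S\wedge\bar\sigma_S)=(L.T)\int_S\sigma_S\wedge\bar\sigma_S.$$
The same formula holds for $S'$. Hence $(L.T)=\kappa\,(L'.T)$ with $\kappa>0$ independent of $T$. Such curves span the group of numerical classes of curves over $\mathbb Q$, so $\beta$ and $\beta'$ contract the same curves. Passing to the Stein factorization of $(\beta,\beta')$, we may assume instead that $\bar B$ is normal and that $\beta$ and $\beta'$ are both finite.

By Lemma \ref{lem:Delta}, the Jacobians of both families now extend to semi-abelian schemes over all codimension one points of $\bar B$. These are the identity components of the N\'eron models \cite[Sec.\ 7.4]{BLR}, so $\varphi$ extends to an isogeny between them. It induces an isomorphism of Hodge bundles in codimension one, and by normality an isomorphism
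$$\beta^\ast\kt_{|H|}\cong\beta'^\ast\kt_{|H'|}$$
on $\bar B$. Taking determinants, we find $L^{g+1}\cong L'^{g+1}$. After a finite \'etale cover we may assume $L\cong L'$.

Consider the Euler sequence
$$0\to L^{-1}\to H^0(S,H)\otimes\ko_{\bar B}\to\beta^\ast\kt_{|H|}\otimes L^{-1}\to0.$$
For an ample line bundle $L$ on a normal complex projective variety of dimension at least two, $H^0(L^{-1})=H^1(L^{-1})=0$ by \cite{Mum}. So the surjection in this sequence is the evaluation map of the bundle on the right, and its kernel recovers $\beta$. The same is true for $\beta'$. Hence $\beta'=\gamma\circ\beta$ for a linear isomorphism $\gamma\colon|H|\to|H'|$.

Isogenies preserve the toric rank, so $\gamma(\Delta)=\Delta'$ by Lemma \ref{lem:Delta}. By the same lemma, $\gamma$ is induced by an isomorphism $h\colon S\to S'$. Then $h(C)=C'$, and $h_\ast^{-1}\circ\varphi$ is an integer by Corollary \ref{cor:End}.\qed

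\subsection{}
We end with the limits of the result.

\begin{remark}
Statement (i) fails for targets of dimension $g+1$. Take a normal variety $\bar B$ that is finite over both $|H|$ and an abelian variety, and let $X$ be a smooth projective model of the universal curve over $\bar B$. Every rational map $S\dashrightarrow\bar B$ is constant. So an extension to $S$ of the inclusion of a general fibre $C\subset X$ would be a dominant map $S\dashrightarrow C$, which does not exist.
\end{remark}

\begin{remark}\label{rem:open}
For very ample $H$ of genus three or four, the proofs show that Theorem \ref{thm:main} holds as soon as the centre of $e$ contains no cyclic element for generic $C$. We have verified this only for generic surfaces. For $g=2$ the method does not apply, since a non-degenerate binary cubic always has a two-dimensional centre. We do not know whether the theorem is true in the remaining cases.
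\end{remark}

\begin{thebibliography}{99}

\bibitem{ACZ} Y.\ Andr\'e, P.\ Corvaja, U.\ Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent.\ Math.\ 222 (2020).

\bibitem{Bakker} B.\ Bakker, \emph{A short proof of a conjecture of Matsushita}, Adv.\ Math.\ 482 (2025), arXiv:2209.00604.

\bibitem{BaP} F.\ Bardelli, G.\ P.\ Pirola, \emph{Curves of genus $g$ lying on a $g$-dimensional Jacobian variety}, Invent.\ Math.\ 95 (1989).

\bibitem{BM} A.\ Beauville, J.-Y.\ M\'erindol, \emph{Sections hyperplanes des surfaces K3}, Duke Math.\ J.\ 55 (1987).

\bibitem{BLR} S.\ Bosch, W.\ L\"utkebohmert, M.\ Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{BrP} D.\ Bricalli, G.\ P.\ Pirola, \emph{On the maximal variation problem and Lefschetz pencils}, arXiv:2606.27893.

\bibitem{CG} X.\ Chen, F.\ Gounelas, \emph{Isotrivial smooth curves on surfaces}, arXiv:2607.19256.

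\bibitem{CLW} Y.\ Cheng, Z.\ Li, H.\ Wu, \emph{Mukai's program for non-primitive curves on K3 surfaces}.

\bibitem{CDS} C.\ Ciliberto, T.\ Dedieu, E.\ Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J.\ Reine Angew.\ Math.\ 761 (2020).

\bibitem{Del1} P.\ Deligne, \emph{Th\'eorie de Hodge II}, Publ.\ Math.\ IH\'ES 40 (1971).

\bibitem{Del2} P.\ Deligne, \emph{La conjecture de Weil I}, Publ.\ Math.\ IH\'ES 43 (1974).

\bibitem{DM} R.\ Donagi, E.\ Markman, \emph{Cubics, integrable systems, and Calabi--Yau threefolds}, arXiv:alg-geom/9408004.

\bibitem{DH} Y.\ Dutta, D.\ Huybrechts, \emph{Maximal variation of curves on K3 surfaces}, arXiv preprint, May 2021.

\bibitem{FG} D.\ Faro, F.\ Gounelas, \emph{Ramification of the moduli map for hyperplane sections of K3s and hypersurfaces}, arXiv:2609.29501.

\bibitem{Fey} S.\ Feyzbakhsh, \emph{Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing}, J.\ Reine Angew.\ Math.\ 765 (2020).

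\bibitem{VGV} B.\ van Geemen, C.\ Voisin, \emph{On a conjecture of Matsushita}, Int.\ Math.\ Res.\ Not.\ (2016), arXiv:1503.07323.

\bibitem{Har} D.\ K.\ Harrison, \emph{A Grothendieck ring of higher degree forms}, J.\ Algebra 35 (1975).

\bibitem{Huy} D.\ Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ.\ Press, 2016.

\bibitem{HL} D.\ Huybrechts, M.\ Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ.\ Press, 2010.

\bibitem{MNP} V.\ Marcucci, J.\ C.\ Naranjo, G.\ P.\ Pirola, \emph{Isogenies of Jacobians}, Algebr.\ Geom.\ 3 (2016).

\bibitem{MPT} N.\ Mok, J.\ Pila, J.\ Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann.\ of Math.\ 189 (2019), arXiv:1711.02189.

\bibitem{Mum} D.\ Mumford, \emph{Pathologies III}, Amer.\ J.\ Math.\ 89 (1967).

\bibitem{PR} K.\ Paranjape, S.\ Ramanan, \emph{On the canonical ring of a curve}, in: Algebraic geometry and commutative algebra II, Kinokuniya, 1988.

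\bibitem{SD} B.\ Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer.\ J.\ Math.\ 96 (1974).

\end{thebibliography}

\end{document}
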